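\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage{cite}

\newcommand{\R}{\mathbb{R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}

\title{Extended Feynman Formula for Anharmonic Oscillators by the Discrete
Time Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\allowdisplaybreaks[4]

\maketitle

\begin{abstract}
We study the discrete time path integral beyond and at caustics for smooth
potentials whose second and higher derivatives are bounded. Under a
non-resonance condition which allows arbitrarily long times, its kernel
converges to the propagator with all derivatives and at the optimal rate.
At the caustics of a perturbed harmonic oscillator we obtain an asymptotic
formula, including the Maslov phase, which shows that convergence depends on
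the discretization. In particular there is a potential whose propagator is
smooth while the midpoint, broken line and Trotter path integrals diverge at
every point.
\end{abstract}

\section{Introduction}

A quantum amplitude, like a light wave, changes its phase when the classical
paths pass through a focus. The harmonic oscillator is the standard example.
With $\hbar=m=\omega=1$ and $M=[T/\pi]$, its propagator from $y$ to $x$ is
given by the extended Feynman formula \cite{souriau,horvathy}
\begin{equation}\label{mehler}
K(x,y;T)=e^{-i\frac M2\pi}\times
\begin{cases}
\dfrac1{\sqrt{2\pi i|\sin T|}}
\exp\Bigl[i\dfrac{(x^2+y^2)\cos T-2xy}{2\sin T}\Bigr]&(T\ne M\pi),\\[3mm]
\delta(x-(-1)^My)&(T=M\pi).
\end{cases}
\end{equation}
Funahashi \cite{funahashi} derived both lines from the discrete time path
integral with the midpoint rule, by diagonalizing the action. General
quadratic Hamiltonians had been treated with phase space path integrals by
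Robbin and Salamon \cite{robbin}.

For non-quadratic potentials, convergence of the path integral applied to a
wave function is well understood \cite{nelson,fujiwara,ichinose,jahnke}.
Less is known about the kernel itself. Fujiwara \cite{fujiwara} and Kumano-go
\cite{kumanogo} proved its convergence for short times. Nicola and Trapasso
\cite{nt} reached all non-caustic times for a quadratic Hamiltonian with a
bounded, possibly rough, perturbation. They keep the evolution of the
quadratic part exact and give no rate. Trapasso \cite{trapasso} obtained a
first order rate for a different approximation, again for bounded
perturbations, and left unbounded ones for future work. At caustic times,
Feichtinger, Nicola and Trapasso \cite{fnt} proved convergence in weak
topologies. Here we allow unbounded perturbations, discretize the whole
potential, and determine the pointwise behavior at caustics as well.

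The formulation is as follows. Let $H=-\frac12\Delta+V$ on $\R^d$, where $V$
is real and smooth and
\begin{equation}\label{V}
|\partial^\alpha V(x)|\le C_\alpha\qquad(|\alpha|\ge2).
\end{equation}
The group $U(t)=e^{-itH}$ acts smoothly on the Schwartz space $\cS$
\cite{fujiwara}. We fix $T>0$ and write $K(x,y)$ for the kernel of $U(T)$.
Given a probability measure $\nu$ on $[0,1]$, we put $h=T/N$, $x_0=y$,
$x_N=x$ and
\begin{gather}
K_N(x,y)=\lim_{\rho\downarrow0}\,(2\pi ih)^{-Nd/2}
\int e^{iS_N}\prod_{j=1}^{N-1}e^{-\rho|x_j|^2}dx_j,\label{KN}\\
S_N=\sum_{j=1}^N\Bigl\{\frac{|x_j-x_{j-1}|^2}{2h}-hF(x_j,x_{j-1})\Bigr\},\quad
F(x,y)=\int V(sx+(1-s)y)\,d\nu(s).\label{SN}
\end{gather}
The midpoint rule of \cite{funahashi} is $\nu=\delta_{1/2}$, the action of a
broken line is $d\nu=ds$, the Trotter formula is $\nu=\delta_0$ or
$\delta_1$, and the trapezoidal rule is $\nu=(\delta_0+\delta_1)/2$. We set
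$r=2$ for the trapezoidal rule and $r=1$ otherwise. We write
$\jb x=(1+|x|^2)^{1/2}$, and $q(t;y,\eta)$ for the classical path with initial
position $y$ and momentum $\eta$. We prove two results.

\medskip
\noindent(i) \emph{Beyond caustics.} Suppose that
\begin{equation}\label{NR}
\liminf_{|\eta|\to\infty}\frac{|q(T;0,\eta)|}{|\eta|}>0.
\end{equation}
Then the limit (\ref{KN}) exists for large $N$, both $K_N$ and $K$ are smooth,
and for every $\alpha$
\begin{equation}\label{main1}
\bigl|\partial_{x,y}^\alpha(K_N-K)(x,y)\bigr|
\le C_\alpha N^{-r}\jb{(x,y)}^{2r+2+d+|\alpha|}.
\end{equation}

Condition (\ref{NR}) concerns only high energies, so the classical paths may
be multiple or degenerate and may pass through any number of foci. It holds
for all $V$ in (\ref{V}) if $T$ is small. If $V=\frac12x\cdot Ax+W$ with $A$
symmetric and $\nabla W=o(|x|)$, Duhamel's formula gives
$q(T;0,\eta)=A^{-1/2}\sin(TA^{1/2})\eta+o(|\eta|)$. Then (\ref{NR}) holds for
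every $T$, except when $\omega T\in\pi\mathbb Z$ for a positive eigenvalue
$\omega^2$ of $A$.

\medskip
\noindent(ii) \emph{At caustics.} Let $d=1$, $T=M\pi$ with an integer $M\ge1$,
and $V=\frac12x^2+W$. Suppose that for some $1\le\sigma<2$ and $g_\pm\in\R$
\begin{equation}\label{W}
\begin{gathered}
|W^{(n)}(x)|\le C_n\jb x^{\sigma-n}\quad(n\ge1),\\
\frac{W'(x)}{x|x|^{\sigma-2}}\to g_\pm,\qquad
\frac{W''(x)}{|x|^{\sigma-2}}\to(\sigma-1)g_\pm\qquad(x\to\pm\infty).
\end{gathered}
\end{equation}
The discretization enters through $b=\int s(1-s)\,d\nu$ and
\begin{equation}\label{eps}
\ve=2N\sin^{-1}\frac h{2\sqrt{1+bh^2}}-T=
\begin{cases}
\frac{1-12b}{24}Th^2+O(h^4)&(b\ne\frac1{12}),\\[1mm]
\frac1{480}Th^4+O(h^6)&(b=\frac1{12}).
\end{cases}
\end{equation}
Thus $\ve>0$ for the Trotter and trapezoidal rules ($b=0$), and $\ve<0$ for
the broken line ($b=\frac16$) and midpoint ($b=\frac14$) rules. The
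perturbation enters through
\begin{gather*}
\Gamma_\pm^0=\bigl(\lceil M/2\rceil g_\pm+\lfloor M/2\rfloor g_\mp\bigr)
\int_0^\pi\sin^\sigma t\,dt,\\
\Gamma_\pm=\Gamma_\pm^0\quad(\sigma>1),\qquad
\Gamma_\pm=\Gamma_\pm^0\mp\bigl((-1)^Mx-y\bigr)\quad(\sigma=1).
\end{gather*}
We assume $\Gamma_+\Gamma_-\ne0$. For large $N$ and each sign with
$\ve\Gamma_\pm<0$, the action $S_N$ has exactly one stationary path from $y$
to $x$ with initial momentum $\pm|\Gamma_\pm/\ve|^{1/(2-\sigma)}(1+o(1))$. We
call this path \emph{spurious} and denote its action by $S_\pm$. Then,
locally uniformly in $(x,y)$,
\begin{equation}\label{main2}
K_N(x,y)=\frac{e^{-i\frac M2\pi}}{\sqrt{2\pi i(2-\sigma)\ve}}
\Bigl\{\sum_{\pm\,:\ \ve\Gamma_\pm<0}e^{iS_\pm}+o(1)\Bigr\}
\qquad(N\to\infty),
\end{equation}
with the principal square root. Moreover:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item If $\sigma>1$, then $K$ is smooth. If in addition there is no spurious
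path, then $K_N-K=O(N^{-r})$ locally uniformly, with all derivatives.
\item At every point with one spurious path,
$|K_N|\sim(2\pi(2-\sigma)|\ve|)^{-1/2}\to\infty$. For each $y$ and almost
every $x$ with two spurious paths, $\limsup|\ve|^{1/2}|K_N|>0$.
\end{enumerate}

So for $\sigma>1$ and $\Gamma_+\Gamma_-\ne0$ the path integral converges
pointwise if and only if $\ve\Gamma_+>0$ and $\ve\Gamma_->0$. For
$W=\jb x^{3/2}$ the Trotter rule converges while the midpoint and broken line
rules diverge, and for $W=-\jb x^{3/2}$ the roles are exchanged. For
\begin{equation}\label{example}
V(x)=\tfrac12x^2+x(1+x^2)^{1/4},\qquad T=\pi
\end{equation}
we have $\Gamma_+>0>\Gamma_-$. The propagator is smooth, and yet
$|K_N(x,y)|\to\infty$ for every $\nu$ and every $(x,y)$. With the midpoint
rule, $|K_N|\sim2\sqrt3N/\pi^2$. We know of no earlier example of this kind.

The regularity of the exact kernel has a long history
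\cite{zelditch,yajima96,kry,doi}. In particular, Yajima \cite{yajima98} found
that superlinear perturbations with a definite Hessian make $K$ smooth at
$T=M\pi$, and its asymptotics were studied in \cite{martinez,jensen}. Our
contribution is the behavior of $K_N$. In \S\ref{sec2} we write $K_N$ as a
single integral over the initial momentum and derive (i) and (ii) from it.

\section{The Extended Feynman formula}\label{sec2}

Throughout, $h$ is small, and constants do not depend on $N$ unless we say
so. Let $D=-i\nabla$. We write $\|f\|_k$ for the sum of the $L^2$ norms of
$Z_1\cdots Z_lf$ over all $0\le l\le k$ and all choices of the $Z$'s among the
components of $x$ and $D$. Let $\cA^n$ be the space of functions $a(x,y)$ with
$|\partial^\alpha a|\le C_\alpha\jb{(x,y)}^n$ for all $\alpha$. The best
constants $C_\alpha$ are its seminorms.

\paragraph{One time step.}
For the moment let $F(x,y)$ be any real smooth function whose derivatives of
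order at least two are bounded. For $f\in\cS$ we put
\[
E[a]f(x)=(2\pi ih)^{-d/2}\int e^{i\ell(x,y)}a(x,y)f(y)\,dy,\qquad
\ell(x,y)=\frac{|x-y|^2}{2h}-hF(x,y),
\]
and $E=E[1]$. We write $E_F$ when $F$ has to be shown. We first prove
\begin{equation}\label{step}
\|E[a]f\|_k\le C\|f\|_{k+n}\quad(a\in\cA^n),\qquad
\|Ef\|_k\le(1+C_kh)\|f\|_k .
\end{equation}
The constants, and the admissible size of $h$, depend on $F$ only through
bounds for $\nabla F(0)$ and for the higher derivatives, and $C$ is
proportional to a finite sum of seminorms of $a$. Stability estimates of this
type are due to Ichinose \cite{ichinose}. We give a proof because we need this
uniformity.

Let $n=k=0$. We have $\ell(x,y)-\ell(x,y')=(y'-y)\cdot\zeta$ with
\[
h\zeta=x-\frac{y+y'}2+h^2\int_0^1(\nabla_yF)(x,y+t(y'-y))\,dt .
\]
The map $x\mapsto h\zeta$ is the identity plus a contraction. Hence it is
invertible, and all derivatives of $x$ with respect to $(y,y',h\zeta)$ are
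bounded. We change the variable from $x$ to $\zeta$ in the kernel of
$E[a]^*E[a]$, inserting a cutoff in $x$ and removing it afterwards. The result
is
\[
(2\pi)^{-d}\int e^{i(y'-y)\cdot\zeta}\,\overline{a(x,y')}\,a(x,y)\,
\bigl(1+h^2c(y',y,\zeta)\bigr)\,d\zeta,
\]
where $c$ and its derivatives are bounded. By the Calder\'on--Vaillancourt
theorem \cite{cv}, the $L^2$ norm of an operator of this form is at most a
constant times the supremum of finitely many derivatives of its amplitude. So
$E[a]$ is bounded and $\|E\|\le1+Ch^2$.

Next put $\xi=x-y+h^2\nabla_yF$. Integration by parts gives
\begin{align}
E[a\xi_i]&=hE[a]D_i+hE[D_{y_i}a],\label{id1}\\
D_iE[a]&=E[a]D_i+
E\bigl[(D_{x_i}+D_{y_i})a-ha(\partial_{x_i}F+\partial_{y_i}F)\bigr].\label{id2}
\end{align}
The function $Q=1+|y|^2+|\xi|^2$ is comparable to $\jb{(x,y)}^2$. Writing
$a=(a/Q)Q$, we decompose any $a\in\cA^n$ as $a_0+\sum_i(a_iy_i+a_i'\xi_i)$
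with coefficients in $\cA^{n-1}$. Since $E[a_iy_i]=E[a_i]x_i$, induction on
$n$ with (\ref{id1}) proves the first inequality in (\ref{step}) for $k=0$.
Induction on $k$, with (\ref{id2}) and $x_iE[a]=E[x_ia]$, proves it in
general. Finally
\[
[x_i,E]=hED_i-h^2E[\partial_{y_i}F],\qquad
[D_i,E]=-hE[\partial_{x_i}F+\partial_{y_i}F].
\]
Both commutators are $O(h)$ from $\|\cdot\|_{k+1}$ to $\|\cdot\|_k$. Moving
the factors of $Z_1\cdots Z_l$ through $E$ one at a time, and using
$\|E\|\le1+Ch^2$, we obtain the second inequality.

\paragraph{Motion of a wave packet.}
Now let $F$ be as in (\ref{SN}). The stationary paths of $S_N$ are the orbits
of the map $z=(q,p)\mapsto z'=(q',p')$ defined by
\begin{equation}\label{map}
p=\frac{q'-q}h+h\nabla_yF(q',q),\qquad p'=\frac{q'-q}h-h\nabla_xF(q',q).
\end{equation}
The first equation determines $q'$ smoothly, by the contraction principle. Let
$z_j=(q_j,p_j)$ be the orbit of $z$, and $z(t)$ the orbit under the exact
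Hamiltonian flow. Both $z'$ and $z(h)$ equal $z+h(p,-\nabla V(q))+O(h^2\jb z)$,
and the exact flow has Lipschitz constant at most $e^{Ct}$. Summing the errors,
we get
\begin{equation}\label{flow}
\jb{z_j}\le C\jb z,\qquad|z_j-z(jh)|\le Ch\jb z\qquad(0\le j\le N).
\end{equation}

We follow a wave packet in the frame of its orbit, as Hepp \cite{hepp} did in
continuous time. (Nicola \cite{nicola} applied wave packets to time slicing in
the study of $L^p$ convergence.) Put $\tau_zf(x)=e^{ip\cdot(x-q)}f(x-q)$ and
$\|f\|_{k,z}=\|\tau_z^{-1}f\|_k$. This is the norm $\|\cdot\|_k$ with $x-q$,
$D-p$ in place of $x$, $D$. Therefore, using Sobolev's inequality for the
second bound,
\begin{equation}\label{norms}
\|f\|_{k,z}\le C\jb{z-\tilde z}^k\|f\|_{k,\tilde z},\qquad
|\partial^\alpha f(x)|\le C\jb p^{|\alpha|}\jb{x-q}^{-k}\|f\|_{k+|\alpha|+d,z}.
\end{equation}
Let $F^z(x,y)$ be $F(q'+x,q+y)$ minus its first order Taylor polynomial at
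$x=y=0$. By (\ref{map}),
\[
\ell(q'+x,q+y)=\ell(q',q)+p'\cdot x-p\cdot y+\frac{|x-y|^2}{2h}-hF^z(x,y),
\]
which gives the exact identity
\begin{equation}\label{cov}
E_F[a]\,\tau_z=e^{i\ell(q',q)}\,\tau_{z'}\,E_{F^z}[a(q'+\cdot\,,q+\cdot\,)].
\end{equation}
Since $\nabla F^z(0)=0$, the bounds (\ref{step}) hold for $F^z$ uniformly in
$z$.

Likewise $U(t)\tau_zf$ equals $\tau_{z(t)}f_t$ up to a phase, where $f_t$
solves the Schr\"odinger equation with the potential
$V(q(t)+x)-V(q(t))-\nabla V(q(t))\cdot x$. The commutators of this Hamiltonian
with $x$ and $D$ are bounded from $\|\cdot\|_{k+1}$ to $\|\cdot\|_k$ uniformly
in $z$, so Gronwall's inequality bounds $\|f_t\|_k$. We conclude that,
uniformly in $z$,
\begin{equation}\label{packet}
\|E^jf\|_{k,z_j}+\|U(t)f\|_{k,z(t)}\le C_k\|f\|_{k,z}
\qquad(0\le j\le N,\ 0\le t\le T).
\end{equation}

\paragraph{The error on a wave packet.}
Let $E(t)$ be the operator $E$ with step $t$, so that
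\[
E(t)f(x)=\Bigl[e^{it\Delta_y/2}\bigl(e^{-itF(x,y)}f(y)\bigr)\Bigr]_{y=x}.
\]
For each $x$ this is smooth in $t$, also at $t=0$. Since $F(x,x)=V(x)$, its
value and first derivative at $t=0$ are $f$ and $-iHf$. For the trapezoidal
rule $E(t)=e^{-itV/2}e^{it\Delta/2}e^{-itV/2}$, and the second derivative is
$-H^2f$. So $E(t)f$ and $U(t)f$ agree to order $r$. Since $F\in\cA^2$ and
$\nabla F\in\cA^1$, the same formula shows that
\[
\partial_t^nE(t)f=\sum_{|\alpha|\le2n}E(t)[a_\alpha]\,\partial^\alpha f
\quad\text{with $a_\alpha$ bounded in }\cA^{2n-|\alpha|}.
\]
Suppose that $0<t\le h$ and that $h\jb z$ is bounded. Then one step moves $z$
by a bounded distance, and the translate of $a_\alpha$ in (\ref{cov}) has
seminorms $O(\jb z^{2n-|\alpha|})$. Hence (\ref{step}) and (\ref{norms}) give
$\|\partial_t^nE(t)f\|_{k,z}\le C\jb z^{2n}\|f\|_{k+2n,z}$. By (\ref{packet}),
$U(t)H^nf$ obeys the same bound. Taylor's formula with $n=r+1$ now gives
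\[
\|(E-U(h))f\|_{k,z}\le Ch^{r+1}\jb z^{2r+2}\|f\|_{k+2r+2,z}.
\]
We apply this at the points $z(jh)$ in
\[
E^N-U(T)=\sum_{j=0}^{N-1}E^{N-1-j}\,(E-U(h))\,U(jh),
\]
and use (\ref{packet}) for the outer factors. By (\ref{flow}), $N-1-j$
discrete steps carry $z(jh)$ to within $Ch\jb z$ of $z(T)$. So
\begin{equation}\label{error}
\|(E^N-U(T))\tau_zf\|_{k,z(T)}\le C_kh^r\jb z^{2r+2}\|f\|_{k+2r+2}
\qquad(h\jb z\le1).
\end{equation}
It is essential that the power of $\jb z$ does not depend on $k$.

From now on $z=(y,\eta)$ and $\varphi(x)=e^{-|x|^2/2}$. For all $z$, $k$ and
$\alpha$ we obtain
\begin{equation}\label{point}
\bigl|\partial_{x,y}^\alpha\bigl((E^N-U(T))\tau_z\varphi\bigr)(x)\bigr|
\le Ch^r\jb z^{2r+2+|\alpha|}\bigl(\jb{x-q_N}^{-k}+\jb{x-q(T)}^{-k}\bigr).
\end{equation}
Indeed $\nabla_y\tau_zf=-\tau_z(i\eta f+\nabla f)$, so each $y$-derivative
costs one factor $\jb z$. If $h\jb z\le1$ we use (\ref{error}) and
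(\ref{norms}). If $h\jb z>1$ we bound the two terms separately by
(\ref{packet}) and (\ref{norms}), and use $1\le h^r\jb z^r$.

\paragraph{The kernel.}
Suppose that $|q_N(y,\eta)|$ grows at least like a positive power of $|\eta|$,
locally uniformly in $y$. We claim that the limit (\ref{KN}) exists, is smooth,
and equals
\begin{equation}\label{ivr}
K_N(x,y)=(2\pi)^{-d}\int(E^N\tau_{(y,\eta)}\varphi)(x)\,d\eta .
\end{equation}
This is an exact analogue of the initial value representations of
semiclassical theory \cite{hk}. For $f\in C_c^\infty$, Fourier inversion and
$\varphi(0)=1$ give
\[
f=(2\pi)^{-d}\int\Bigl(\int f(y)\,\tau_{(y,\eta)}\varphi\,dy\Bigr)d\eta,
\]
where the inner integral decreases rapidly in $\cS$ as $|\eta|\to\infty$. We
apply $B_\rho=E(e^{-\rho|x|^2}E)^{N-1}$, whose kernel is the damped integral in
(\ref{KN}). Multiplication by $e^{-\rho|x|^2}$ is bounded for
$\|\cdot\|_{k,z}$, uniformly in $z$ and $0\le\rho\le1$. Hence
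$|B_\rho\tau_z\varphi(x)|\le C_{k,N}\jb{x-q_N}^{-k}$, which is integrable in
$\eta$ for large $k$. Fubini's theorem gives (\ref{ivr}) for $B_\rho$, and
dominated convergence lets $\rho\downarrow0$. Derivatives in $x$ and $y$ cost
only powers of $\jb z$, so $K_N$ is smooth.

In the same way, if $|q(T)|$ grows like a positive power of $|\eta|$, then $K$
is smooth and is given by (\ref{ivr}) with $U(T)$ in place of $E^N$. We can now
treat the two cases.

\paragraph{(i) Beyond caustics.}
By (\ref{NR}), the Lipschitz bound for the flow and (\ref{flow}), both $|q(T)|$
and $|q_N|$ are at least $c|\eta|-C\jb y$ for large $N$. So (\ref{ivr}) applies
to both kernels, and we integrate (\ref{point}) over $\eta$. For a large
constant $C_1$, the region $|\eta|\le C_1\jb{(x,y)}$ contributes at most the
right side of (\ref{main1}). Outside it $|x-q_N|$ and $|x-q(T)|$ exceed
$c|\eta|/2$, and the contribution is $O(h^r)$ for large $k$. This proves
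(\ref{main1}).

\paragraph{(ii) At caustics.}
Let $(x,y)$ lie in a compact set on which $\Gamma_+\Gamma_-\ne0$. We calculate
first the orbit, then the shape of the packet, and then the integral
(\ref{ivr}).

Put $\bar s=\int s\,d\nu$. The part of $F$ coming from $x^2/2$ is
\[
F_0(x,y)=\tfrac12\bigl\{\bar sx^2+(1-\bar s)y^2-b(x-y)^2\bigr\}.
\]
Let $F_W=F-F_0$ and
\[
\beta=1+bh^2,\qquad\theta=2\sin^{-1}\frac h{2\sqrt\beta},\qquad
\gamma=\frac h{\beta\sin\theta}=1+O(h^2).
\]
Then $N\theta=M\pi+\ve$, and the expansion in (\ref{eps}) follows from
\[
\theta=h+\frac{1-12b}{24}h^3
+\Bigl(\frac{3b^2}8-\frac b{16}+\frac3{640}\Bigr)h^5+O(h^7).
\]
The equations (\ref{map}) become
\begin{gather*}
q_1=y+\frac h\beta\bigl\{\eta-h(1-\bar s)y-h\,\partial_yF_W(q_1,y)\bigr\},\\
q_{j+1}-2q_j\cos\theta+q_{j-1}
=-\frac{h^2}\beta\bigl\{\partial_xF_W(q_j,q_{j-1})+\partial_yF_W(q_{j+1},q_j)\bigr\}.
\end{gather*}
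We identify a sequence with its piecewise linear interpolation at the times
$jh$. Let $\hat q$ be the interpolation of $(q_l)$, and $G_j$ that of
$l\mapsto\sin(\max\{j-l,0\}\theta)$. Define a measure $\mu$ on $[0,T]$ by
$\int f\,d\mu=h\sum_{j=1}^N\int f((j-1+s)h)\,d\nu(s)$. Variation of constants,
and summation of $p'-p$ in (\ref{map}), give
\begin{align}
q_j&=y\cos j\theta+\gamma\bigl(\eta+h(\bar s-\tfrac12)y\bigr)\sin j\theta
-\gamma\int G_jW'(\hat q)\,d\mu,\label{qj}\\
p_N&=\eta-\int V'(\hat q)\,d\mu.\label{pN}
\end{align}
By (\ref{flow}) the integral in (\ref{qj}) is $O(\jb\eta^{\sigma-1})$. Since
$\sin N\theta\ne0$, for each fixed large $N$ the function $|q_N|$ grows
linearly in $|\eta|$, and (\ref{ivr}) is valid.

Below, $o(\cdot)$ refers to $\min\{N,|\eta|\}\to\infty$, with no relation
between $N$ and $\eta$, and $\pm$ is the sign of $\eta$. By (\ref{qj}),
$\hat q(t)=\eta(\sin t+o(1))$ uniformly in $t$. Also
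$G_N(t)=-(-1)^M\sin t+o(1)$. The measure $\mu$ tends weakly to $dt$, and for
$\kappa>0$ it gives mass $O(\kappa+h)$ to the set $\{|\sin t|<\kappa\}$. We use
the bounds in (\ref{W}) on this set and the limits in (\ref{W}) on its
complement, and then let $\kappa\to0$. This yields
\begin{equation}\label{sums}
\begin{aligned}
\int G_NW'(\hat q)\,d\mu
&=-(-1)^M\bigl(\Gamma_\pm^0+o(1)\bigr)\eta|\eta|^{\sigma-2},\\
\int G_N\,\hat q\,W''(\hat q)\,d\mu
&=-(-1)^M\bigl((\sigma-1)\Gamma_\pm^0+o(1)\bigr)\eta|\eta|^{\sigma-2},\\
\int\jb{\hat q}^{\sigma-2}d\mu&=o(1).
\end{aligned}
\end{equation}

We also need derivatives in $\eta$. Put $J=\partial_\eta\hat q$ and
$w=\eta J-\hat q$. From (\ref{qj}),
\begin{align}
\eta J_j&=\gamma\eta\sin j\theta
-\gamma\int G_jW''(\hat q)(\hat q+w)\,d\mu,\label{J}\\
w_j&=O(1)-\gamma\int G_j\bigl\{W''(\hat q)w+\hat qW''(\hat q)-W'(\hat q)\bigr\}\,d\mu.
\notag
\end{align}
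For $|\eta|\ge1$ the second equation gives
$|w_j|\le C|\eta|^{\sigma-1}+Ch\sum_{l\le j}|w_l|$. The discrete Gronwall
inequality yields $w=O(|\eta|^{\sigma-1})$. Since $J=(\hat q+w)/\eta$, it
follows that
\begin{equation}\label{third}
J(t)=\sin t+o(1),\qquad
\int\jb{\hat q}^{\sigma-3}|J|\,d\mu\le C|\eta|^{\sigma-2}.
\end{equation}
A second differentiation gives
$\partial_\eta^2q_j=-\gamma\int G_j\{W''(\hat q)\partial_\eta^2\hat q
+W'''(\hat q)J^2\}\,d\mu$. By (\ref{third}) and Gronwall's inequality,
$\partial_\eta^2\hat q=O(|\eta|^{\sigma-2})$.

We put
\[
X=x-q_N,\qquad\lambda=|\ve|+|\eta|^{\sigma-2},
\]
and let a prime on a function of $\eta$ denote its derivative. We insert
(\ref{sums}) into (\ref{qj}) and (\ref{J}), where the term containing $w$ is
$o(|\eta|^{\sigma-1})$. We also differentiate (\ref{pN}) and use
$1-\int_0^T\sin t\,dt=(-1)^M$. The result is
\begin{gather}
-(-1)^MX=\eta\bigl\{\ve+\Gamma_\pm|\eta|^{\sigma-2}+o(\lambda)\bigr\},\label{X}\\
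-(-1)^MX'=\ve+(\sigma-1)\Gamma_\pm|\eta|^{\sigma-2}+o(\lambda),\label{dX}\\
p_N=(-1)^M\eta(1+o(1)),\qquad p_N'=(-1)^M+o(1),\qquad p_N''=O(\lambda).\label{dp}
\end{gather}
In (\ref{X}) the term $y-(-1)^Mx$ belongs to the remainder if $\sigma>1$, and is
included in $\Gamma_\pm$ if $\sigma=1$.

Next we calculate the shape of the packet. By (\ref{cov}),
\[
E^N\tau_z\varphi=e^{iS_N}\tau_{z_N}\psi,\qquad
\psi=E_{F_0+W_N}\cdots E_{F_0+W_1}\varphi,
\]
where $S_N$ is evaluated on the orbit and
\[
W_j(x,y)=\int\bigl\{W(\hat q+v)-W(\hat q)-W'(\hat q)v\bigr\}\,d\nu(s),
\]
with $\hat q=\hat q((j-1+s)h)$ and $v=sx+(1-s)y$. We use Taylor's formula and
the inequality $\jb{\hat q+v}^{-c}\le C\jb{\hat q}^{-c}\jb v^c$ for $c\ge0$.
They show that the seminorms of $W_j$ in $\cA^3$ are
$O(\int\jb{\hat q}^{\sigma-2}d\nu)$, and those of $\partial_\eta W_j$ in
$\cA^4$ are $O(\int\jb{\hat q}^{\sigma-3}|J|\,d\nu)$. Furthermore
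\[
E_{F_0+W_j}-E_{F_0}=-ih\int_0^1E_{F_0+tW_j}[W_j]\,dt,\qquad
\partial_\eta E_{F_0+W_j}=-ihE_{F_0+W_j}[\partial_\eta W_j].
\]
We replace, or differentiate, one factor of $\psi$ at a time and apply
(\ref{step}). By (\ref{sums}) and (\ref{third}), the sums over $j$ give
$\|\psi-E_{F_0}^N\varphi\|_k=o(1)$ and $\|\partial_\eta\psi\|_k=O(\lambda)$.
Since $\varphi$ is the ground state of the harmonic oscillator, (\ref{error})
with $z=0$ gives $E_{F_0}^N\varphi\to e^{-iT/2}\varphi$ in $\cS$. Thus, for
every $k$,
\begin{equation}\label{psi}
\|\psi-e^{-i\frac M2\pi}\varphi\|_k=o(1),\qquad
\|\partial_\eta\psi\|_k\le C_k\lambda .
\end{equation}

Now we evaluate (\ref{ivr}), which reads
\begin{equation}\label{osc}
K_N(x,y)=\frac1{2\pi}\int e^{i\Phi}a\,d\eta,\qquad
\Phi=S_N+p_NX,\quad a=\psi(X).
\end{equation}
Because the orbit is stationary and $y$ is fixed, $S_N'=p_Nq_N'$. Hence
\begin{equation}\label{dPhi}
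\Phi'=p_N'X .
\end{equation}
We fix a large $R_0$ and take $N$ large. By (\ref{packet}), the interval
$|\eta|\le R_0$ contributes $O(1)$ to (\ref{osc}). Outside it, (\ref{dX}) and
(\ref{psi}) give $|a|\le C\jb X^{-1}$ and $|a'|\le C\lambda\jb X^{-1}$. With
(\ref{dp}) we get $|(a/\Phi')'|\le C\lambda X^{-2}$. So on any closed interval
$I$ in $|\eta|\ge R_0$ on which $X\ne0$, integration by parts gives
\begin{equation}\label{parts}
\Bigl|\int_Ie^{i\Phi}a\,d\eta\Bigr|
\le C\sup_I\frac1{|X|}+C\int_I\frac\lambda{X^2}\,d\eta .
\end{equation}

Fix $0<\kappa<1$ with $(\sigma-1)(1-\kappa)^{\sigma-2}<1$. For each sign with
$\ve\Gamma_\pm<0$ we put
\[
R_\pm=|\Gamma_\pm/\ve|^{1/(2-\sigma)},\qquad
I_\pm=\{\eta:\ |\eta\mp R_\pm|\le\kappa R_\pm\},
\]
so that $\Gamma_\pm|\eta|^{\sigma-2}=-\ve(|\eta|/R_\pm)^{\sigma-2}$. For a sign
with $\ve\Gamma_\pm>0$ we let $I_\pm$ be empty. Outside $I_+\cup I_-$ the two
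main terms in (\ref{X}) do not cancel, and
\begin{equation}\label{outside}
|X|\ge c\lambda|\eta|=c\bigl(|\ve\eta|+|\eta|^{\sigma-1}\bigr)
\qquad(|\eta|\ge R_0).
\end{equation}
By (\ref{parts}) this region contributes at most
\[
C+C\int_{R_0}^\infty\frac{d\eta}{\eta(1+|\ve|\eta)}=O(\log N)=o(|\ve|^{-1/2}).
\]

On a nonempty $I_\pm$, both $\lambda$ and $|X'|$ are comparable to $|\ve|$, by
(\ref{dX}) and the choice of $\kappa$. By (\ref{X}), $X$ has opposite signs at
the two ends. So $X$ has exactly one zero $\eta_\pm$ in $I_\pm$, and (\ref{X})
shows that $\eta_\pm=\pm R_\pm(1+o(1))$. This is the spurious path, and
$\Phi(\eta_\pm)=S_\pm$.

Put $\eta=\eta_\pm+|\ve|^{-1/2}u$, and note that
$R_\pm\ge c|\ve|^{-1}\gg|\ve|^{-1/2}$. For fixed $L$ and $|u|\le L$, (\ref{dX})
gives $-(-1)^MX'=(2-\sigma)\ve(1+o(1))$. So by (\ref{dp}), (\ref{psi}) and
(\ref{dPhi}), uniformly for $|u|\le L$,
\[
\Phi-S_\pm\to-\frac{\operatorname{sgn}\ve}2(2-\sigma)u^2,\qquad
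a\to e^{-i\frac M2\pi}.
\]
On the rest of $I_\pm$ we have $|X|\ge c|\ve||\eta-\eta_\pm|$, and
(\ref{parts}) bounds the integral by $CL^{-1}|\ve|^{-1/2}$, with $C$
independent of $L$. Letting first $N\to\infty$ and then $L\to\infty$, we arrive
at a Fresnel integral:
\[
|\ve|^{1/2}e^{-iS_\pm}\int_{I_\pm}e^{i\Phi}a\,d\eta\ \longrightarrow\
e^{-i\frac M2\pi}e^{-i\frac\pi4\operatorname{sgn}\ve}\sqrt{\frac{2\pi}{2-\sigma}} .
\]
Substitution into (\ref{osc}) proves (\ref{main2}). It remains to prove (a)
and (b).

\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item Let $\sigma>1$. Letting $N\to\infty$ at fixed $\eta$ in (\ref{outside}),
we find $|x-q(T)|\ge c|\eta|^{\sigma-1}$ for $|\eta|\ge R_0$. So $K$ is smooth
and has the representation (\ref{ivr}). If there is no spurious path,
(\ref{outside}) gives the same lower bound for $|x-q_N|$, uniformly in $N$.
Integrating (\ref{point}) with a large $k$, we obtain
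$\partial^\alpha(K_N-K)=O(N^{-r})$.

\item With one spurious path the assertion is contained in (\ref{main2}).
Suppose that there are two, for a fixed $y$ and all $x$ in a compact interval.
The actions $S_\pm$ are smooth in $x$ by the implicit function theorem, and
$\partial_xS_\pm=p_N(\eta_\pm)$. By (\ref{dp}),
\[
\partial_x(S_+-S_-)=(-1)^M(R_++R_-)(1+o(1)).
\]
Here $R_++R_-$ tends to infinity and does not depend on $x$. (For $\sigma=1$ it
equals $|\Gamma_+^0+\Gamma_-^0|/|\ve|$.) Therefore
\[
e^{i(S_+-S_-)}=\frac{(-1)^M}{i(R_++R_-)}\,\partial_xe^{i(S_+-S_-)}+o(1).
\]
Its integral over any subinterval tends to zero, so it tends weakly to zero in
$L^2$. On the set where $|\ve|^{1/2}K_N\to0$ it tends to $-1$, by
(\ref{main2}). By bounded convergence this set has measure zero.
\end{enumerate}

\section{Discussion}

We have shown that the discrete time method gives the propagator pointwise
beyond caustics, and that at caustics it can fail to do so. The cause is
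visible in (\ref{X}). Discretization changes the angle of rotation in phase
space by $\ve$, while the perturbation changes it by
$\Gamma_\pm|\eta|^{\sigma-2}$. If the signs are opposite, the two changes cancel
at a momentum which escapes to infinity with $N$. The shift of the focal times
of the discretized harmonic oscillator appears in
\cite{funahashi,rosenfelder}. Differences between the discrete and continuous
boundary value problems have also been discussed for complex paths
\cite{feldbrugge}.

The case $\sigma=1$, $g_\pm=0$ includes $W=0$ and has one spurious path at every
point with $x\ne(-1)^My$. For $\ve<0$ the constant phase in (\ref{main2}) is
$e^{-i\pi/4}e^{-i(M-1)\pi/2}$, which agrees with the $M-1$ negative eigenvalues
counted in \cite{funahashi}. The divergence is compatible with the second line
of (\ref{mehler}): by (\ref{error}) with $z=0$, we have
$E^Nf-U(T)f=O(N^{-r})$ in $\cS$ for every $T$ and every $f\in\cS$.

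The exponent $r$ in (\ref{main1}) is optimal for every $\nu$. Take $d=1$,
$V=x^2/2$ and $T=\pi/2$. The tridiagonal Hessian of $hS_N$ has determinant
$\beta^{N-1}\sin N\theta/\sin\theta$, so that
\[
\frac{|K|^2}{|K_N|^2}=\gamma\beta^N\sin N\theta=
\begin{cases}1+bTh+O(h^2)&(b>0),\\ 1+h^2/8+O(h^4)&(b=0).\end{cases}
\]
If $b=0$ and $\bar s\ne\frac12$, then $K_N$ is the trapezoidal kernel multiplied
by $e^{-ih(\bar s-1/2)(V(x)-V(y))}$, and the error is again of order $h$.
The power of $|\eta|$ in (\ref{NR}) is also optimal. For $W=x\jb x^{\sigma-1}$
with $1<\sigma<2$ and $T=\pi$, we have $|q(T)|\ge c|\eta|^{\sigma-1}$ for large
$|\eta|$, while $K_N$ diverges everywhere for every $\nu$.

For $\sigma>1$ and $\Gamma_+\Gamma_-\ne0$, a momentum cutoff removes the
divergence. If (\ref{ivr}) is restricted to $|\eta|\le N$, then $q_N-q(T)$ is
bounded by (\ref{flow}), and the omitted part of the integral for $K$ is smaller
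than any power of $1/N$. By (\ref{point}), the restricted integral equals
$K+O(N^{-r})$ locally uniformly, for every $\nu$. This applies in particular to
(\ref{example}).

Our proofs use the smoothness of $V$, so they do not cover the rough bounded
perturbations of \cite{nt,trapasso}. At caustics we have not treated
$\Gamma_+\Gamma_-=0$ or $d\ge2$, and for $\sigma=1$ without a spurious path we
have proved only $K_N=O(\log N)$.

\begin{thebibliography}{99}
\bibitem{souriau} J.-M. Souriau, Construction explicite de l'indice de Maslov.
Applications, Lecture Notes in Phys. \textbf{50} (1976) 117.
\bibitem{horvathy} P. A. Horv\'athy, Extended Feynman formula for harmonic
oscillator, Int. J. Theor. Phys. \textbf{18} (1979) 245.
\bibitem{funahashi} K. Funahashi, Extended Feynman formula for the harmonic
oscillator by the discrete time method, arXiv:0905.1365.
\bibitem{robbin} J. Robbin and D. Salamon, Feynman path integrals on phase space
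and the metaplectic representation, Math. Z. \textbf{221} (1996) 307.
\bibitem{nelson} E. Nelson, Feynman integrals and the Schr\"odinger equation,
J. Math. Phys. \textbf{5} (1964) 332.
\bibitem{fujiwara} D. Fujiwara, J. Analyse Math. \textbf{35} (1979) 41;
Duke Math. J. \textbf{47} (1980) 559.
\bibitem{ichinose} W. Ichinose, Commun. Math. Phys. \textbf{189} (1997) 17;
J. Math. Soc. Japan \textbf{55} (2003) 957.
\bibitem{jahnke} T. Jahnke and C. Lubich, Error bounds for exponential operator
splittings, BIT \textbf{40} (2000) 735.
\bibitem{kumanogo} N. Kumano-go, Feynman path integrals as analysis on path space
by time slicing approximation, Bull. Sci. Math. \textbf{128} (2004) 197.
\bibitem{nt} F. Nicola and S. I. Trapasso, On the pointwise convergence of the
integral kernels in the Feynman--Trotter formula, Commun. Math. Phys.
\textbf{376} (2020) 2277, arXiv:1904.12531.
\bibitem{trapasso} S. I. Trapasso, On the convergence of a novel family of time
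slicing approximation operators for Feynman path integrals, arXiv:2107.00886.
\bibitem{fnt} H. G. Feichtinger, F. Nicola and S. I. Trapasso, On exceptional
times for pointwise convergence of integral kernels in Feynman--Trotter path
integrals, arXiv:2004.06017.
\bibitem{zelditch} S. Zelditch, Commun. Math. Phys. \textbf{90} (1983) 1.
\bibitem{yajima96} K. Yajima, Commun. Math. Phys. \textbf{181} (1996) 605.
\bibitem{kry} L. Kapitanski, I. Rodnianski and K. Yajima, Topol. Methods
Nonlinear Anal. \textbf{9} (1997) 77.
\bibitem{doi} S. Doi, Commun. Math. Phys. \textbf{250} (2004) 473.
\bibitem{yajima98} K. Yajima, On fundamental solution of time dependent
Schr\"odinger equations, Contemp. Math. \textbf{217} (1998) 49.
\bibitem{martinez} A. Martinez and K. Yajima, On the fundamental solution of
semiclassical Schr\"odinger equations at resonant times, Commun. Math. Phys.
\textbf{216} (2001) 357.
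\bibitem{jensen} A. Jensen and K. Yajima, Spatial growth of fundamental solutions
for certain perturbations of the harmonic oscillator, Rev. Math. Phys.
\textbf{22} (2010) 193.
\bibitem{cv} A. P. Calder\'on and R. Vaillancourt, A class of bounded
pseudo-differential operators, Proc. Nat. Acad. Sci. USA \textbf{69} (1972) 1185.
\bibitem{hepp} K. Hepp, The classical limit for quantum mechanical correlation
functions, Commun. Math. Phys. \textbf{35} (1974) 265.
\bibitem{nicola} F. Nicola, Convergence in $L^p$ for Feynman path integrals,
arXiv:1503.05863.
\bibitem{hk} M. F. Herman and E. Kluk, Chem. Phys. \textbf{91} (1984) 27.
\bibitem{rosenfelder} R. Rosenfelder, On the numerical evaluation of real-time
path integrals: Double exponential integration and the Maslov correction,
arXiv:2105.02880.
\bibitem{feldbrugge} J. Feldbrugge, D. L. Jow and U.-L. Pen, Crossing
singularities in the saddle point approximation, arXiv:2309.12427.
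\end{thebibliography}

\end{document}
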